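\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\hr}{\hat\rho}
\newcommand{\bH}{\bar H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Boundary bubbling for the Lin--Ni--Takagi problem at higher critical exponents in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $d^2\Delta u-u+u^{\frac{n-k+2}{n-k-2}}=0$ with Neumann boundary conditions in a smooth bounded domain $\Omega\subset\R^n$. Let $K$ be a closed non-degenerate minimal submanifold of $\pa\Omega$ of dimension $k$. For $n-k\ge7$ and a sequence $d\to0$, del Pino, Mahmoudi and Musso found solutions bubbling along $K$ when a weighted mean curvature $\bH$ is positive on $K$. We prove such a result in the whole range $n-k\ge3$, and for all small $d$ outside a set of measure $O(d^\infty)$. If $n-k\ge4$, we show that $\bH\ge0$ is necessary for this type of bubbling. If $n-k=3$ it is not: positivity of $\bH$ at a single point suffices, and the exponentially small width of the bubble solves a nonlocal equation on $K$.
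\end{abstract}

\section{Introduction and statement of main results}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary and let $q>1$. Since the work of Lin, Ni and Takagi \cite{LNT}, the problem
\begin{equation}\label{P}
d^2\Delta u-u+u^q=0,\quad u>0\quad\text{in }\Omega,\qquad \pa_\nu u=0\quad\text{on }\pa\Omega
\end{equation}
has been a basic model for concentration as $d\to0$. For subcritical $q$, the least energy solution is a spike located near a maximum of the mean curvature of $\pa\Omega$ \cite{NT}. For $q=\frac{n+2}{n-2}$ the spike becomes a bubble, which can only form where the mean curvature is non-negative \cite{GL,R99}. Its width depends on the dimension. It is of order $d^2$ if $n\ge5$, smaller by a logarithm if $n=4$, and exponentially small if $n=3$; see \cite{APY,R99}.

Concentration also occurs on sets of positive dimension. Malchiodi and Montenegro \cite{MM} found layers on the whole boundary. Mahmoudi and Malchiodi \cite{MaM} found solutions concentrating on a non-degenerate minimal submanifold $K^k\subset\pa\Omega$ when $q<\frac{n-k+2}{n-k-2}$. In these results $d$ must avoid resonant values.

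This paper concerns the endpoint
$$N:=n-k\ge3,\qquad k\ge1,\qquad q=p:=\frac{N+2}{N-2}.$$
The expected profile transverse to $K$ is the bubble
$$U_\mu(x)=\alpha_N\Big(\frac{\mu}{\mu^2+|x|^2}\Big)^{\frac{N-2}2},\qquad x\in\R^N_+,\quad \alpha_N=(N(N-2))^{\frac{N-2}4}.$$
Let $H$ be the second fundamental form of $\pa\Omega$, positive for a ball. Let $NK$ be the normal bundle of $K$ in $\pa\Omega$, and set
$$\bH=2\,\mathrm{tr}_{TK}H+\mathrm{tr}_{NK}H .$$
A minimal submanifold $K$ is called non-degenerate if its Jacobi operator $J$ is invertible.

Del Pino, Mahmoudi and Musso \cite{DMM} constructed solutions bubbling along such a $K$ for a sequence $d\to0$, assuming $N\ge7$ and $\bH>0$ on $K$. They expected the result to persist for $N\ge5$, and with other scales for $N\ge3$. They also suspected that the condition on $\bH$ is essential. To our knowledge these questions have remained open. Later work on related problems includes \cite{MP}, where $d$ is fixed, the exponent varies, $\Omega$ is symmetric and $N\ge5$. See also \cite{DMP,DeMM} for the Dirichlet problem and \cite{DPV,DeMP} for closed manifolds.

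Our first result covers the whole range. Below, $(y,x)$ denote Fermi coordinates, with $y$ on the submanifold and $x\in\R^N_+$. For $N\ge4$ we put $\fA=\int_{\R^N_+}x_N(\pa_1U_1)^2$.

\begin{theorem}\label{T1}
Let $N\ge3$ and let $K\subset\pa\Omega$ be a closed, embedded, non-degenerate minimal submanifold of dimension $k$. Assume that
$$\min_K\bH>0\quad\text{if }N\ge4,\qquad\qquad \max_K\bH>0\quad\text{if }N=3 .$$
Then there is a set $\mathcal R$, with $|\mathcal R\cap(0,d)|=O(d^A)$ for every $A$, such that \eqref{P} with $q=p$ has a solution $u_d$ for every small $d\notin\mathcal R$, and
$$d^{2-N}|\nabla u_d|^2\rightharpoonup\Big(\int_{\R^N_+}|\nabla U_1|^2\Big)\delta_K\qquad\text{as }d\to0 .$$
Moreover, in Fermi coordinates about submanifolds $K_d\subset\pa\Omega$ which converge smoothly to $K$,
$$u_d(y,x)=(1+o(1))\,d^{\frac{N-2}2}U_{\mu_d(y)}(x)\qquad\text{uniformly for }|x|\le\mu_d(y)^{2/3},$$
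where
\begin{equation}\label{rates}
\begin{cases}
\mu_d=(1+o(1))\,\fA\,\big(\int_{\R^N_+}U_1^2\big)^{-1}\bH\,d^2&\text{if }N\ge5,\\[2pt]
\mu_d=(1+o(1))\,\bH\,d^2/(6\log(1/d))&\text{if }N=4,\\[2pt]
d\log\max_K\mu_d\to-4/\max_K\bH,\quad \min_K\mu_d\ge e^{-C/d}&\text{if }N=3 .
\end{cases}
\end{equation}
\end{theorem}

When $N=3$ the function $\bH$ may really change sign. Take $K=S^k\times\{0\}\subset\R^{k+1}\times\R^2$, and let $\Omega$ be given near $K$ by $|z'|<1-\frac12\beta(z'/|z'|)|z''|^2$. Then $K$ is totally geodesic, $\bH=2(k+\beta)$, and $J=-\Delta_K-k\beta$. Choose $\beta$ so that $k+\beta$ changes sign, and add a small constant to make $J$ invertible. Thus positivity of $\bH$ along $K$ is not essential in codimension three. In higher codimension it is essential, up to the case of equality.

\begin{theorem}\label{T2}
Let $N\ge4$, and let $K_j\to K$ be smoothly converging closed $k$-dimensional submanifolds of $\pa\Omega$. Let $d_j^{(N-2)/2}u_j$ solve \eqref{P} with $q=p$ and $d=d_j$. Let $\mu_j>0$ be continuous functions on $K_j$ with $\max\mu_j\le C\min\mu_j\to0$. In Fermi coordinates about $K_j$, with $\rho^2=\mu_j^2+|x|^2$, assume that
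\begin{enumerate}
\item[(a)] $\mu_j^{(N-2)/2}u_j(y,\mu_j\xi)\to U_1(\xi)$ in $C^1_{loc}(\overline{\R^N_+})$, uniformly in $y$;
\item[(b)] $u_j+\rho|\nabla u_j|\le C(\rho/\mu_j)^{1/4}U_{\mu_j}$ in a fixed tubular neighborhood.
\end{enumerate}
Then $\bH\ge0$ on $K$.
\end{theorem}

For $N\ge4$, the solutions of Theorem \ref{T1} satisfy (a) and (b). We do not decide whether the resonant set $\mathcal R$ can be removed, nor what happens when $N\ge4$ and $\min\bH=0$.

The general plan is that of \cite{MM,MaM,DMM}. One builds an approximation of arbitrary order, and then avoids resonance by monotonicity of the small eigenvalues and a Weyl count. In low codimension the slow decay of the bubble obstructs both steps, and we carry them out differently.

In the first step we correct the bubble with the Green operator of the whole domain. For $N=3$ this leads to the equation
$$\Lambda m=m\Big(\frac{\bH}2\log\frac1m+b\Big)\quad\text{on }K,\qquad m=\mu^{1/2},$$
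where $\Lambda$ resembles $(d^{-2}-\Delta_K)^{1/2}$ and $b$ is a fixed smooth function. A concavity property makes its solution unique and non-degenerate whatever the sign of $\bH$.

In the second step we replace the slowly decaying approximate kernel by two exact objects. Dilations are represented by the derivative of the approximate solution with respect to $d$, which we use in the classical Jacobi--Picone substitution. Translations are represented by inner variations, as is done for the Allen--Cahn energy in \cite{Le,Ga}.

Sections 2 and 3 contain the geometry and the basic linear estimates. The approximation is built in Section 4. The linearized operator is studied in Sections 5 and 6, and the theorems are proved in Section 7. The nonlocal equation is treated in the Appendix, Section 8.

\section{Geometric setting}

\subsection{Notation and conventions}
Dividing the unknown by $d^{(N-2)/2}$ turns the problem into
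\begin{equation}\label{Pl}
-\Delta u+\la u=u^p\ \text{ in }\Omega,\qquad\pa_\nu u=0\ \text{ on }\pa\Omega,\qquad\la=d^{-2}.
\end{equation}
We let $d$ vary in $[\delta/2,\delta]$, where $\delta$ is a small dyadic number. We write $D=\la\pa_\la$, with $\delta$ held fixed, and
$$\e=\delta\ \text{ if }N\ge4,\qquad\e=\exp\big(-1/(\delta\max\bH)\big)\ \text{ if }N=3 .$$
The notation $A\lesssim B$ means that for every $\theta>0$ we have $A\le C_\theta\e^{-\theta}B$ for small $\delta$. The notation $A\approx B$ means $A\lesssim B\lesssim A$. Thus $|\log\e|\approx1$, and $\la\approx1$ when $N=3$. The letter $\theta$ always denotes an arbitrarily small positive number. We fix a large integer $M$, on which constants may depend unless we say otherwise.

Indices $a,b$ run from $1$ to $k$, indices $i,j,l$ from $1$ to $N-1$, and $\ell$ from $0$ to $N-1$. Repeated indices are summed.

\subsection{Fermi coordinates and expansion of the metric}
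For a small section $\Phi$ of $NK$, let $K_\Phi$ be its image under the exponential map of $\pa\Omega$. We identify $NK_\Phi$ with $NK$ by the isometric part of the orthogonal projection. In the Fermi coordinates of $K_\Phi$ we write $x=(\bar x,x_N)$, where $x_N$ is the distance to $\pa\Omega$, and $r=|x|$.

There is a diffeomorphism of $\bar\Omega$ which takes the Fermi coordinates of $K$ to those of $K_\Phi$ in a fixed tube, and which preserves the normal lines and their arclength near $\pa\Omega$. It depends smoothly on $\Phi$ and is the identity for $\Phi=0$. To obtain it, interpolate with the identity, first along $\pa\Omega$ and then in a collar. Let $g=g_\Phi$ be the pull-back of the Euclidean metric. From now on the coordinates and $\pa_\nu$ are fixed, and only $g$ varies.

Let $\gamma$, $\mathbf h$ and $\Gamma$ be the metric, the mean curvature vector and the normal connection of $K_\Phi$. Then $\mathbf h=-J\Phi$ up to quadratic terms. The standard expansions (compare \cite[Section 2]{DMM}) are $g^{NN}=1$, $g^{Na}=g^{Ni}=0$, and
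\begin{equation}\label{metric}
\begin{gathered}
g^{ij}=\delta_{ij}+2x_NH_{ij}+O(r^2),\qquad g^{aj}=-\gamma^{ab}\Gamma^j_{bl}x_l+O(x_N)+O(r^2),\\
g^{ab}=\gamma^{ab}+O(r),\qquad\sqrt{\det g}=\sqrt{\det\gamma}\,\big(1-\mathbf h\cdot\bar x-x_N\,\mathrm{tr}H+O(r^2)\big).
\end{gathered}
\end{equation}
Consequently
\begin{equation}\label{lap}
\Delta_g=\Delta_x+\cB+\cC,\qquad\cB=2x_NH_{ij}\pa_{ij}-(\mathrm{tr}H)\pa_N-\mathbf h_j\pa_j ,
\end{equation}
where $\cC$ is a sum of terms $O(r^2)\pa_x^2$, $O(r)\pa_x\pa_y$, $O(r)\pa_x$, $O(1)\pa_y^2$ and $O(1)\pa_y$ with smooth coefficients.

We write $U=U_{\mu(y)}(x)$, $Z_0=\mu\pa_\mu U$, $Z_j=\mu\pa_jU$ and $C_0=\int_{\R^N_+}(\pa_1U_1)^2$. For $N\ge4$ we shall use two identities from \cite[Section 4]{DMM}:
\begin{equation}\label{ids}
\int_{\R^N_+}x_N\Big(\frac{|\nabla U_1|^2}2-\frac{U_1^{p+1}}{p+1}\Big)=2\fA,\qquad\int_{\R^N_+}Z_0\,\cB U=\fA\bH\mu .
\end{equation}
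The first is the Pohozaev identity for the field $x_N^2\pa_N$, combined with $\int x_N(\pa_NU_1)^2=2\fA$. It shows that the first order term in the energy of a fiber is $-\fA\bH\mu$. Applying $\mu\pa_\mu$ gives the second. All the integrals converge for $N\ge4$.

\section{Expressing the equation in coordinates}

Put $\rho=(\mu^2+r^2)^{1/2}$ and $\hr=\min(\rho,\delta)$, with $\hr=\delta$ away from $K$. Let $\delta_1=\delta\log^2\delta$ and $T=\{r\le2\delta_1\}$, so that $\hr\approx\rho$ in $T$. Let $\chi$ and $\chi_1$ be radial cut-offs which pass from $1$ to $0$ on $[\delta,2\delta]$ and $[\delta_1,2\delta_1]$ respectively.

Fix finitely many vector fields of the form $c(y)\tilde\chi(\bar x)\tilde\chi(x_N)\pa_{y_a}$, written in local trivializations, which span $TK$. Here $\tilde\chi$ is a fixed cut-off equal to $1$ near $0$. These fields preserve the Neumann condition. Our functions depend smoothly on $\la$, and possibly on auxiliary parameters ranging over intervals. We write
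$$f=\cO(\omega)\qquad\text{if}\qquad|\nabla^jX_1\cdots X_mf|\lesssim\hr^{-j}\omega\quad\text{for all }j,m\ge0,$$
where each $X_i$ is one of these fields, or $D$, or the derivative in an auxiliary parameter. For a function on $K$, the notation means that all derivatives in $y$ and in the parameters are $\lesssim\omega$.

We shall always have
\begin{equation}\label{scales}
\Phi=\cO(\e^{1/8}),\qquad\e^C\le\mu\le\e,\qquad\log\mu=\cO(1),\qquad\mu\approx\delta^2\ \text{ if }N\ge4 .
\end{equation}
In particular $\mu/\delta\lesssim\e$ and $\la\mu\lesssim1$. In $T$ we have $U=\cO(U)$, and the operators $\rho\cB$ and $\cC$ preserve every class $\cO(\omega)$. Integrals in $dx$ are taken over a fiber of $T$. Direct computation gives, for all $N\ge3$,
\begin{equation}\label{int}
\int(\la+\rho^{-1})U^2\,dx\lesssim\mu,\qquad\int\rho^{-2}U^2\,dx\lesssim1 .
\end{equation}

The auxiliary parameters make Lipschitz estimates automatic.

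\begin{lemma}\label{diff}
Let $\mathcal T$ be a map which acts separately for each value of the parameters and sends every family $q=\cO(1)$ of sections over $K$ to a family which is $\cO(A)$. If $q_0=\cO(1)$ and $q_1-q_0=\cO(B)$, where $A$ and $B\le1$ are numbers, then $\mathcal Tq_1-\mathcal Tq_0=\cO(AB)$.
\end{lemma}
\begin{proof}
The family $q^s=q_0+sB^{-1}(q_1-q_0)$, $s\in[0,1]$, is $\cO(1)$. Hence $\pa_s\mathcal Tq^s=\cO(A)$. Integrate over $[0,B]$.
\end{proof}

Let $G$ be the inverse of $-\Delta_g+\la$ with Neumann conditions, and let $G_0$ be this operator for $\Phi=0$.

\begin{lemma}\label{green}
Let $\omega$ be a smooth function with $\pa_\nu\omega=0$, $\e^C\le\omega\le\e^{-C}$ and $(-\Delta_{g_0}+\la)\omega\ge0$. Assume that $|\nabla^j\omega|\lesssim\delta^{-j}\omega$ for $j=1,2$, and that $\omega$ changes by a factor $\approx1$ over distances $\delta$. Then, for $0\le s\le N-2$,
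$$f=\cO(\hr^{-s-2}\omega)\quad\Longrightarrow\quad Gf=\cO(\hr^{-s}\omega).$$
For $0<s<N-2$ this also holds with $\mu\equiv0$, that is, with $\rho=r$.
\end{lemma}
\begin{proof}
Let $0<s<N-2$. By concavity, $(-\Delta_{g_0}+\la)\omega^{1-\theta}\ge\theta\la\omega^{1-\theta}$. Since $g-g_0=\cO(\e^{1/8})$, the same holds for $g$ with the factor $\theta/2$. Next,
$$-\Delta_x\rho^{-s}=s\rho^{-s-4}\big((N-2-s)r^2+N\mu^2\big)\ge c\rho^{-s-2}.$$
The other terms in $(-\Delta_g+\la)(\chi\omega\rho^{-s})$ are $\lesssim\delta^{-1}\rho^{-s-1}\omega$. They are absorbed where $\rho\le\e^\theta\delta$, and elsewhere they are at most $\e^{-C\theta}\delta^{-s-2}\omega$. Hence, with a larger $C$, the function
$$B=\chi\omega\rho^{-s}+\e^{-C\theta}\delta^{-s}\omega^{1-\theta}$$
satisfies $\pa_\nu B=0$ and $(-\Delta_g+\la)B\ge c\hr^{-s-2}\omega$. The maximum principle gives $|Gf|\lesssim\hr^{-s}\omega$.

Schauder estimates on balls of radius comparable to $\hr$ now bound $\nabla^jGf$. For each derivation $X$ in the definition of $\cO$,
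$$XGf=G\big(Xf+[X,\Delta_g-\la]Gf\big).$$
The commutator is a second order operator with coefficients $\cO(1)$, plus possibly a multiple of $\la\lesssim\hr^{-2}$. The remaining bounds follow by induction.

The endpoints $s=0$ and $s=N-2$ follow from $\hr\ge\e^C$. If $\mu\equiv0$, the same computations hold in the sense of distributions, because $r^{-s-2}$ is integrable.
\end{proof}

Let $L_0=-\Delta_x-pU^{p-1}$ on $\R^N_+$, with Neumann conditions. It is classical \cite{R90,BE} that its decaying kernel is spanned by the $Z_\ell$, and that it has exactly one negative eigenvalue. For $\mu=1$ we call this eigenvalue $-\la_0$. Its eigenfunction $Z$ is radial and decays exponentially, and we normalize it by $\int_{\R^N_+}Z^2=1$. Let $\zeta_R$ be a radial cut-off passing from $1$ to $0$ on $[R/4,R/2]$, and let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{lemma}\label{fiber}
Let $\mu=1$.

(a) If $|\nabla^jf|\le C_j\langle\xi\rangle^{-N-1-j}$ for all $j$, there are unique $c_\ell$ and $\psi\perp U^{p-1}Z_\ell$ with
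$$L_0\psi=f+\textstyle\sum_\ell c_\ell U^{p-1}Z_\ell,\qquad|\nabla^j\psi|\le C_j'\langle\xi\rangle^{2-N-j}.$$
They depend linearly, continuously and $O(N-1)$-equivariantly on $f$.

(b) If $R$ is large and $\psi\in H^1(B_R^+)$ is orthogonal to $\zeta_RZ$ and to all $\zeta_RU^{p-1}Z_\ell$, then
$$\int_{B_R^+}\big(|\nabla\psi|^2-pU^{p-1}\psi^2\big)+\frac1{2R}\int_{|\xi|=R}\psi^2\ \ge\ c\int_{B_R^+}\big(|\nabla\psi|^2+\langle\xi\rangle^{-2}\psi^2\big),$$
with $c>0$ independent of $R$.
\end{lemma}
\begin{proof}
(a) The operator $(-\Delta)^{-1}pU^{p-1}$ is compact on $\langle\xi\rangle^{2-N}L^\infty$. Apply the Fredholm alternative and Schauder estimates.

(b) By Hardy's inequality, $\int|\nabla\psi|^2+\frac1{2R}\int_{|\xi|=R}\psi^2$ controls the right-hand side. Normalize this quantity to be $1$, and suppose that the claim fails along a sequence $R\to\infty$. The potential term is compact. So a weak limit $\psi\ne0$ satisfies $\int|\nabla\psi|^2\le\int pU^{p-1}\psi^2$ and is orthogonal to $Z$ and to all $U^{p-1}Z_\ell$. This is impossible.
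\end{proof}

\section{Construction of approximate solutions}

Define
$$S(u)=-\Delta_gu+\la u-u^p-\e^M,\qquad\eta=(\hr/\delta)^{\min(2,N-2)} .$$
The constant $\e^M$ is negligible. Its purpose is to keep $u$ away from $0$. This section proves the following result, in which $W$ is the weight defined in \eqref{W}.

\begin{proposition}\label{approx}
For every large $M$ there are $\mu$, $\Phi$ and $u$, smooth in $\la$, such that \eqref{rates} and \eqref{scales} hold, $\Phi=\cO(\e^{1/2})$, $\sigma:=-D\log\mu\approx1$, $\pa_\nu u=0$, and
\begin{equation}\label{uest}
u\approx W,\qquad u=\chi U+\cO\big((\eta+\e^{1/2})W\big),\qquad S(u)=\cO(\e^MW).
\end{equation}
\end{proposition}

\subsection{The leading scale and the weight}
For $N\ge4$ let
$$f_N(s)=\frac1{2(2\pi)^N}\int_{\R^N}\frac{|\widehat{U_1^p}(\zeta)|^2}{(|\zeta|^2+s^2)^2}\,d\zeta .$$
As $s\to0$ we have $f_N\to\int_{\R^N_+}U_1^2$ if $N\ge5$, and $f_4\sim\pi^2\alpha_4^2\log(1/s)$. In both cases $(s\pa_s)^jf_N=o(f_N)$ for $j\ge1$. We define $\mu_0\approx\delta^2$ by
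\begin{equation}\label{mu0}
\la\mu_0\,f_N(\mu_0\sqrt\la)=\fA\bH .
\end{equation}
For $N=3$, the function $\mu_0$ is defined in Section 8.

\begin{lemma}\label{lead}
The function $\mu_0$ satisfies \eqref{rates}, \eqref{scales} and $-D\log\mu_0\approx1$. Put
$$a_0=\delta^{2-N}\mu_0^{(N-2)/2},\qquad\omega=G_0(\la\chi a_0+\e^M).$$
Then $a_0$ changes by a factor $\approx1$ over distances $\delta$, and $\omega\approx a_0$ for $r\le4\delta$.
\end{lemma}
\begin{proof}
The case $N=3$ is proved in Section 8. For $N\ge4$, take logarithms in \eqref{mu0} and use the implicit function theorem. This gives $D\log\mu_0=-1+o(1)$, the bounds on derivatives, and \eqref{rates}; note that $\fA=\pi^2\alpha_4^2/6$ when $N=4$. Finally $a_0\approx1$, so the last claim follows from the maximum principle.
\end{proof}

By Harnack's inequality and Schauder estimates at scale $\delta$, the function $\omega$ satisfies the hypotheses of Lemma \ref{green}. We set
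\begin{equation}\label{W}
W=(\delta/\hr)^{N-2}\omega,\qquad\text{so that}\quad G:\cO(\hr^{s-2}W)\to\cO(\hr^sW)\quad\text{for }0\le s\le N-2 .
\end{equation}
This weight has the properties
\begin{equation}\label{Wprop}
\begin{gathered}
W\approx U\ \text{ for }r\le2\delta,\qquad W\lesssim U\ \text{ in }T,\qquad W^{p-1}\lesssim\e^2\delta^{-2}\ \text{ for }r\ge\delta,\\
W\le\e^M\ \text{ for }r\ge\delta_1\text{ if }N\ge4 .
\end{gathered}
\end{equation}
The second and third follow from $\omega\le C\max a_0$, except for the second when $N=3$. In that case we use a Harnack chain of length $C\log^2\delta$. The last follows by comparison with $e^{-r/2\delta}$.

Let $\kappa=\e^{1/8}$. We call $(t,\Phi)$ \emph{admissible} if $t,\Phi=\cO(\kappa)$, and we then take $\mu=\mu_0e^t$.

\subsection{The projected problem}
For admissible parameters put $v=G(\chi U^p+\e^M)$. By \eqref{lap},
$$(-\Delta_g+\la)(v-\chi U)=\e^M+\cO\big((\la+\hr^{-1})W\big).$$
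We have $\la\lesssim\hr^{-1}$ if $N=3$, and $\hr^{-1}\lesssim\la$ if $N\ge4$. So \eqref{W}, with $s=1$ and $s=2$ respectively, gives the first of the estimates
\begin{equation}\label{vest}
v=\chi U+\cO(\eta W),\qquad v\approx W .
\end{equation}
For the lower bound in the second, note that $v\ge U/2$ where $\rho\le\e^\theta\delta$. The weak Harnack inequality then gives $v\ge\e^{C\theta}W$ for $r\le2\delta$. For $r\ge2\delta$, convexity gives $(-\Delta_g+\la)\omega^{1+\theta}\le\e^{M-C\theta}$. Hence $v\ge\e^{C'\theta}\omega^{1+\theta}$ there, by comparison.

For $r\le\delta$ we have $\eta\lesssim\rho^2/\mu$, and so $\eta U^{p-1}\lesssim\mu\rho^{-2}$. Together with \eqref{Wprop} this yields
\begin{equation}\label{err}
S(v)=\chi U^p-v^p=\cO(\e^{1/2}\hr^{-3/2}W),\qquad v^{p-1}-\chi^2U^{p-1}=\cO(\e\hr^{-2}).
\end{equation}

\begin{lemma}\label{proj}
For admissible $(t,\Phi)$ there are $u=v+\phi$ and functions $c_\ell(y)$ such that $\pa_\nu\phi=0$ and
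$$\phi=\cO(\e^{1/2}\hr^{1/2}W),\qquad S(u)=\textstyle\sum_\ell c_\ell\,\chi U^{p-1}Z_\ell+\cO(\e^MW).$$
\end{lemma}
\begin{proof}
Suppose that the statement holds with a remainder $f=\cO(\e^{m/2}\hr^{-3/2}W)$. By \eqref{err}, this is so for $m=1$ and $\phi=0$. Let $h=-Gf=\cO(\e^{m/2}\hr^{1/2}W)$. Apply Lemma \ref{fiber}(a) on each fiber, in the variable $x/\mu$, to solve
$$L_0\psi=p\chi U^{p-1}h+\textstyle\sum_\ell c_\ell'U^{p-1}Z_\ell,\qquad\psi=\cO(\e^{m/2}\mu^{1/2}U)\ \text{ in }T.$$
Replace $u$ by $u+h+\chi\psi$, and $c_\ell$ by $c_\ell+c_\ell'$. The new remainder has three parts:
\begin{itemize}
\item the term $p(u^{p-1}-\chi^2U^{p-1})h=\cO(\e^{1/2}\hr^{-2})\,h$;
\item the terms linear in $\psi$, which are $\cO\big(\e^{m/2}\mu^{1/2}(\la+\rho^{-1}+\e^{1/2}\rho^{-2})U\big)$ and are supported in $r\le2\delta$;
\item the quadratic term, which is $\cO(\e^m\hr^{-1}W)$ because $u\approx W$.
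\end{itemize}
Since $\mu^{1/2}\la\hr^{3/2}\lesssim(\mu/\delta)^{1/2}\lesssim\e^{1/2}$, each part is $\cO(\e^{(m+1)/2}\hr^{-3/2}W)$. Finitely many steps prove the lemma.
\end{proof}

\subsection{The projections}
Put
$$\hat c_\ell=-\frac{c_\ell}\mu\int\chi^2U^{p-1}Z_\ell^2\,dx,\qquad P_\ell=\int p\chi U^{p-1}Z_\ell\,(v-U)\,dx .$$

\begin{lemma}\label{Pell}
For admissible parameters,
$$\hat c_\ell=P_\ell/\mu+\cO(\kappa^4),\qquad P_j/\mu=-C_0\mathbf h_j+\cO(\e),\qquad P_0/\mu=\cO(1).$$
If $\Phi=0$, then $P_0/\mu=-\mathcal Mt+\cO(\kappa^2)$. Here $\mathcal M$ is a linear operator such that $\mathcal M$ and $\mathcal M^{-1}$ preserve $\cO(1)$.
\end{lemma}
\begin{proof}
Multiply the identity $S(u)=(-\Delta_g+\la)\phi-u^p+\chi U^p$ by $\chi Z_\ell$ and integrate over a fiber. Since $L_0Z_\ell=0$, the terms linear in $\phi$ are $\cO(\e^{1/2}\int(\la+\rho^{-1})U^2dx)=\cO(\e^{1/2}\mu)$. The term linear in $v-U$ is $-P_\ell$. What remains is
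$$\cO\Big(\int U^{p+1}(\eta^2+\e\rho)\,dx\Big)=\cO(\e\mu).$$
This proves the first claim. The third follows from $\int U^{p+1}\eta\,dx\lesssim\mu$.

\emph{Projection onto $Z_j$.} We use $pU^{p-1}Z_j=-\Delta_xZ_j$, Green's formula, and
$$-\Delta_x(v-U)=(\cB+\cC-\la)v+(\chi-1)U^p+\e^M .$$
Note that $Z_j=\cO(\mu U/\rho)$, and that $\mu\eta/\rho\lesssim\e$ in $T$. By \eqref{int}, the cut-off terms and the contributions of $\cC v$ and $(\cB-\la)(v-U)$ are all $\cO(\e\mu)$. By parity in $\bar x$,
$$\int\chi Z_j(\cB-\la)U\,dx=-\mu\mathbf h_j\,(C_0+\cO(\e)).$$

\emph{Projection onto $Z_0$ for $N\ge4$.} The case $N=3$ is in Section 8. Let $\tilde Z=(-\Delta_x+\la)^{-1}(pU^{p-1}Z_0)$ on $\R^N_+$. Then $|\tilde Z|\le CU$, and
$$\tilde Z-Z_0=-\la(-\Delta_x+\la)^{-1}Z_0=\cO(\eta U)\quad\text{in }T .$$
We have $\int_{\R^N_+}U^pZ_0=0$ and $\int_{r\ge\delta}U^{p+1}\lesssim\mu^2$. Moreover, $v$ is negligible on the support of $\nabla\chi_1$ by \eqref{Wprop}. Therefore
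$$P_0=\int\chi_1\tilde Z\,(-\Delta_x+\la)v\,dx+\cO(\mu^2)=\int_{\R^N_+}\tilde ZU^p+\int\chi_1\tilde Z(\cB+\cC)v\,dx+\cO(\mu^2).$$
Since $\int(1+\eta/\rho)U^2dx\lesssim\mu^2/\delta\approx\e\mu$, the last integral is $\fA\bH\mu+\cO(\e\mu)$ by \eqref{ids}. By Plancherel's theorem, the first one is
$$\tfrac12\mu\pa_\mu\int_{\R^N_+}U^p(-\Delta_x+\la)^{-1}U^p=-\la\mu^2f_N(\mu\sqrt\la).$$
In view of \eqref{mu0}, $\mathcal M$ is multiplication by a function of the form $(1+o(1))\fA\bH$, whose derivatives are bounded.
\end{proof}

\subsection{Choice of the parameters}
\begin{proof}[Proof of Proposition \ref{approx}]
Write $t=\kappa\tilde t$ and $\Phi=\kappa^3\tilde\Phi$, with $\tilde t,\tilde\Phi=\cO(1)$. Lemma \ref{diff}, applied to the map $\Phi/\kappa\mapsto P_0/\mu$, shows that $P_0/\mu$ differs from its value at $\Phi=0$ by $\cO(\kappa^2)$. Hence, with $\hat c'=(\hat c_1,\dots,\hat c_{N-1})$,
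$$\hat c_0=-\mathcal Mt+\cO(\kappa^2),\qquad\hat c'=C_0J\Phi+\cO(\kappa^4).$$
Since $K$ is non-degenerate, the map
$$\mathcal T(\tilde t,\tilde\Phi)=\big(\tilde t+\kappa^{-1}\mathcal M^{-1}\hat c_0,\ \tilde\Phi-\kappa^{-3}(C_0J)^{-1}\hat c'\big)$$
is well defined, and it sends $\cO(1)$ to $\cO(\kappa)$. By Lemma \ref{diff}, the iterates $q_m=\mathcal T^m(0)$ satisfy $q_{m+1}-q_m=\cO(\kappa^{m+1})$. At $q_m$ we therefore have
$$\hat c_\ell=\cO(\kappa^{m+1}),\qquad t=\cO(\kappa^2),\qquad\Phi=\cO(\kappa^4).$$
Take $m$ large, and use Lemmas \ref{lead} and \ref{proj} together with \eqref{vest}.
\end{proof}

\section{Expansion of a quadratic functional}

Let $u$, $\mu$ and $g$ be given by Proposition \ref{approx}. Let $L=-\Delta_g+\la-pu^{p-1}$, and let $Q$ be its bilinear form on $H^1(\Omega)$. We write $Q(\phi)=Q(\phi,\phi)$, and
$$\Sigma=\la+\hr^{-1},\qquad\|\varphi\|_1^2=\int_\Omega\big(|\nabla\varphi|^2+\la\varphi^2\big),\qquad[\tau]^2=\int_\Omega W^2\big(|\nabla\tau|^2+\la\tau^2\big).$$
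We shall use two Hardy inequalities:
\begin{equation}\label{hardy}
\int\hr^{-2}\varphi^2\le C\|\varphi\|_1^2,\qquad\int\Sigma W^2\tau^2\lesssim[\tau]^2 .
\end{equation}
The first is standard. The second is trivial for $N\ge4$, where $\Sigma\lesssim\la$. For $N=3$, multiply $\mathrm{div}_x(x\rho^{\theta-3})\ge\theta\rho^{\theta-3}$ by $\chi\tau^2$ and integrate by parts on each fiber.

\subsection{Dilations}
Let $w=-Du$ and $F=Lw$. Then $\pa_\nu w=0$. Differentiating the definition of $S(u)$ gives $F=\la u-(D\Delta_g)u-DS(u)$. Since $D\Phi=\cO(\e^{1/2})$, we obtain from \eqref{lap} and \eqref{uest}
\begin{equation}\label{wF}
w=\chi\sigma Z_0+\cO\big((\eta+\e^{1/2})W\big),\qquad F=\la u+\cO(\e^{1/2}\Sigma W).
\end{equation}

We claim that
\begin{equation}\label{wpos}
w\approx W\qquad\text{outside }\{r<2\mu\}.
\end{equation}
For $\rho\le3\e^\theta\delta$ this follows from \eqref{wF}. For $\rho\ge\e^\theta\delta$ we have $pu^{p-1}\le\la/2$ and $F\gtrsim\la W$, so $w>0$ there by the maximum principle. Comparison on balls of radius $c\,\e^\theta\delta$ then gives $w\ge\e^{C\theta}W$.

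Finally, integration by parts gives
\begin{equation}\label{dil}
\begin{aligned}
Q(\tau w,\psi)&=\int\tau F\psi+\nabla\tau\cdot(w\nabla\psi-\psi\nabla w),\\
Q(\tau w,\tau'w)&=\int\tau\tau'wF+w^2\nabla\tau\cdot\nabla\tau' .
\end{aligned}
\end{equation}

\subsection{Translations}
For a section $\Psi$ of $NK$, define the vector field $X_\Psi=\chi_1\Psi^j\pa_j$ and the one-form
$$\mathbf a=\chi_1\,\pa_ju\ (\nabla_a\Psi)^j\,dy^a ,$$
where $\nabla_a$ is the normal connection of $K_\Phi$. By \eqref{uest} and \eqref{int}, the fiber integrals of $u$ are as follows, up to errors $\cO(\e^{1/2})$:
\begin{equation}\label{fibint}
\begin{gathered}
\int\nabla_xu\otimes\nabla_xu\,dx=C_0\,\mathrm{Id},\qquad\int u^{p+1}dx=NC_0,\\
\int\big(\la u^2+r|\nabla u|^2+ru^{p+1}+|\nabla_yu||\nabla u|\big)dx=0 .
\end{gathered}
\end{equation}
In the last formula it is understood that each monomial in $u$ and its derivatives contributes $\cO(\e^{1/2})$.

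\begin{lemma}\label{trans}
We have
\begin{align}
Q(X_\Psi u,\psi)&=\int\mathbf a\cdot\nabla\psi+\int_T\cO(U)*(\Psi,\nabla\Psi)*(\nabla\psi,\psi/\rho),\label{tr1}\\
Q(X_\Psi u)&=C_0\langle J\Psi,\Psi\rangle+\int_K\cO(\e^{1/2})*(\Psi,\nabla\Psi)*(\Psi,\nabla\Psi),\label{tr2}
\end{align}
where $*$ denotes a sum of products of components.
\end{lemma}
\begin{proof}
The field $X=X_\Psi$ is tangent to $\pa\Omega$. Integration by parts gives
$$Q(Xu,\psi)=\int-(\mathrm{Lie}_Xg^{-1})(du,d\psi)+\psi\,\nabla(\mathrm{div}X)\cdot\nabla u+\psi\,XS(u).$$
Terms containing a derivative of $\chi_1$ belong to the remainder. For $N=3$ this holds because $\delta_1\approx1$, and for $N\ge4$ it follows from \eqref{Wprop}. The last two terms belong to the remainder too, since $\mathrm{div}X$ contains no derivative of $\Psi$.

Where $\chi_1=1$, the first term is
$$-\Psi^l\pa_lg^{AB}\,u_A\psi_B+g^{Aa}\pa_a\Psi^j\,(u_A\psi_j+u_j\psi_A),$$
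with $A,B$ running over all coordinates. We have $\pa_lg^{ij}=O(r)$, while $u_a$ and $g^{Aa}u_A$ are $\cO(U)$. By \eqref{metric}, the terms outside the remainder add up to $\mathbf a\cdot\nabla\psi$. This proves \eqref{tr1}.

For \eqref{tr2}, let $\Xi_s(y,x)=(y,\bar x+s\chi_1\Psi,x_N)$, and let $I_g$ be the energy functional of \eqref{Pl} in the metric $g$. Differentiate the identity $I_g(u\circ\Xi_s^{-1})=I_{\Xi_s^*g}(u)$ twice at $s=0$. The left side gives $Q(Xu)$, plus a negligible term containing $S(u)+\e^M$. The right side gives the integral of $du\otimes du$, $\la u^2$ and $u^{p+1}$ against quadratic forms in $(\Psi,\nabla\Psi)$. These forms have smooth coefficients, apart from cut-off terms which are again negligible.

By \eqref{fibint} we may freeze the coefficients at $x=0$. Up to the remainder, we obtain
$$C_0\,\frac{d^2}{ds^2}\Big|_{s=0}\int_K\Big(\frac12\,\mathrm{tr}B_s-\frac{N-2}2\Big)(\det B_s)^{-1/2}\,dV_s .$$
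Here $B_s$ is the $N\times N$ normal block of $(\Xi_s^*g)^{-1}$ at $x=0$, and $dV_s$ is the volume element of the graph $\bar x=s\Psi$. By \eqref{metric}, $B_s=\mathrm{Id}+O(s^2)$. The factor in front of $dV_s$ is $1+O(|B_s-\mathrm{Id}|^2)$. So the expression is $C_0$ times the second variation of the volume of $K_\Phi$. Since $\Phi=\cO(\e^{1/2})$, \eqref{tr2} follows.
\end{proof}

For a function represented as $\phi=X_\Psi u+\tau w+\varphi$, put $\|\phi\|_*=\|\Psi\|_{H^1}+[\tau]+\|\varphi\|_1$. Let $D[\,\cdot\,]$ denote differentiation with $(\Psi,\tau,\varphi)$ held fixed, so that $u$, $w$, $g$ and $\la$ vary. We claim that
\begin{equation}\label{bdd}
|Q(\phi,\phi')|+\big|D[Q(\phi,\phi')]\big|\lesssim\|\phi\|_*\|\phi'\|_*,
\end{equation}
and that the same holds for the $L^2$ product. Indeed, apply the Cauchy--Schwarz inequality, \eqref{int} and \eqref{hardy} to \eqref{dil}, \eqref{tr1} and \eqref{tr2}. Use also that $dy^a\cdot\nabla w=\cO(W)$ in $T$. The classes $\cO$ are stable under $D$, so the differentiated formulas obey the same bounds.

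\subsection{Decomposition}
Let $R=\log^2\e$ and $\cK=\{r<R\mu\}$. Put $\zeta=\zeta_R(x/\mu)$ and $\hat Z=\zeta\mu^{-(N-2)/2}Z(x/\mu)$. In $\cK$ we have $\rho\approx\mu$. There, \eqref{uest} and \eqref{wF} give $u=U+\cO(\e^{1/2}U)$ and $w=\sigma Z_0+\cO(\e^{1/2}U)$, and $g$ agrees with $\gamma\oplus dx^2$ up to $\cO(\mu)$.

Every $\phi\in H^1(\Omega)$ can be written uniquely as
\begin{equation}\label{dec}
\phi=X_\Psi u+\psi+e(y)\hat Z,\qquad\psi=\tau_0(y)w+\psi_1\ \text{ in }\cK,
\end{equation}
with $\psi_1$ orthogonal, on each fiber, to $\hat Z$ and to all $\zeta U^{p-1}Z_\ell$. Indeed, the linear system for $(\Psi/\mu,\sigma\tau_0,e)$ is a small perturbation of an invertible triangular system.

Define a function $\tau^\sharp$ and a one-form $\mathbf b$ by
$$\tau^\sharp=\tau_0,\quad\mathbf b=w\nabla\tau_0+\nabla\psi_1\quad\text{in }\cK;\qquad\tau^\sharp=\psi/w,\quad\mathbf b=w\nabla\tau^\sharp\quad\text{outside }\cK .$$
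Then $\nabla\psi=\mathbf b+\tau^\sharp\nabla w$. With gradients taken separately in the two regions, set
$$\tn\psi^2=\int_\cK\big(|\nabla\psi_1|^2+\rho^{-2}\psi_1^2\big)+\int_\Omega W^2\big(|\nabla\tau^\sharp|^2+\la(\tau^\sharp)^2\big).$$
We also have the continuous representation $\psi=\tau w+\varphi$, where $\varphi=\zeta\psi_1$, and where $\tau=\tau_0$ on $\{\zeta=1\}$. By \eqref{wpos} and \eqref{hardy},
$$[\tau]^2+\|\varphi\|_1^2+\int\Sigma W^2(\tau^\sharp)^2\lesssim\tn\psi^2 .$$
Finally, $\|e\hat Z\|_1^2\approx\int_K(e^2+\mu^2|\nabla e|^2)$.

\begin{lemma}\label{blocks}
Let $\mathcal N=\|\Psi\|_{H^1}+\tn\psi$. Then:
\begin{enumerate}
\item[(a)] $|Q(X_\Psi u,\psi)|\lesssim\e^{1/2}\|\Psi\|_{H^2}\tn\psi$;
\item[(b)] $|Q(X_\Psi u+\psi,e\hat Z)|\lesssim\e^{1/2}\mathcal N\,\|e\hat Z\|_1$;
\item[(c)] if $\|\Psi\|_{L^2}\lesssim\e^{1/8}\|\Psi\|_{H^1}$, then $Q(X_\Psi u+\psi)\gtrsim\mathcal N^2$.
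\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{int}, the remainder in \eqref{tr1} is $\lesssim\e^{1/2}\|\Psi\|_{H^1}([\tau]+\|\varphi\|_1)$ for any test function $\tau w+\varphi$. Similarly,
$$\Big|\int\tau^\sharp\,\mathbf a\cdot\nabla w\Big|\lesssim\e^{1/2}\|\Psi\|_{H^1}\tn\psi .$$

(a) Write $\int\mathbf a\cdot\nabla\psi=-\int\psi\,\mathrm{div}\,\mathbf a$. We have $|\mathrm{div}\,\mathbf a|\lesssim\rho^{-1}U\sum_{j\le2}|\nabla^j\Psi|$. Now use \eqref{int} and \eqref{hardy}.

(b) Use \eqref{tr1} for $X_\Psi u$, \eqref{dil} for $\tau_0w$, and the definition of $Q$ for $\psi_1$. All integrals are over $\cK$, where $\Sigma\rho^2\lesssim\mu$ and $\nabla_y\hat Z=\cO(U)$. Up to the stated error, only two terms remain:
$$\int\hat Z\,\nabla e\cdot(\mathbf a+w\nabla\tau_0+\nabla_y\psi_1)\qquad\text{and}\qquad\int e\,\psi_1L_0\hat Z .$$
For the first, $Z\perp Z_\ell$ gives
$$\Big|\int\hat Z\,\pa_ju\,dx\Big|\lesssim\e^{1/2}\mu,\qquad\Big|\int\hat Zw\,dx\Big|\lesssim\e^{1/2}\mu^2,$$
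while $\int\hat Z\,\nabla_y\psi_1\,dx=-\int\psi_1\nabla_y\hat Z\,dx$. For the second, $L_0\hat Z=-\la_0\mu^{-2}\hat Z$ up to an error smaller than every power of $\e$, and $\psi_1\perp\hat Z$.

(c) Integrating by parts inside and outside $\cK$ gives the identity
\begin{align*}
Q(\psi)={}&\int|\mathbf b|^2+\int(\tau^\sharp)^2wF-\int_{\Omega\cap\pa\cK}\frac{\pa_{\mathbf n}w}w\,\psi_1^2\\
&+\int_\cK\big[(\la-pu^{p-1})\psi_1^2+2\tau_0\psi_1F-2\psi_1\nabla w\cdot\nabla\tau_0\big],
\end{align*}
where $\mathbf n$ is the outer normal of $\cK$. By \eqref{wF}, $-\pa_{\mathbf n}w/w=(N-2+o(1))/(R\mu)$. The last two terms in the bracket contribute $\lesssim\e^{1/2}\mathcal N^2$. By \eqref{tr2}, \eqref{fibint} and the hypothesis, $Q(X_\Psi u)$ equals $\int|\mathbf a|^2$ up to an error $\lesssim\e^{1/4}\mathcal N^2$. Hence, up to an error of that size, $Q(X_\Psi u+\psi)$ is at least
$$\int|\mathbf a+\mathbf b|^2-\int_\cK pU^{p-1}\psi_1^2+\int_{\Omega\cap\pa\cK}\frac{3\psi_1^2}{4R\mu}+\la\int uw\,(\tau^\sharp)^2 .$$

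The last term is $\gtrsim\la\int W^2(\tau^\sharp)^2$. Outside $\cK$ this is \eqref{wpos}. Inside, $\tau^\sharp$ is constant on fibers and $\int_{r<R\mu}UZ_0\,dx\ge c\mu^2$, because $\int_{\R^N_+}UZ_0$ is positive or $+\infty$.

In $\cK$, the $x$-component of $\mathbf a+\mathbf b$ is $\nabla_x\psi_1$. By Lemma \ref{fiber}(b), the first three terms therefore control
$$\int_\cK\big(|\nabla_x\psi_1|^2+\rho^{-2}\psi_1^2\big)+\int_\cK|\mathbf a+w\nabla\tau_0+\nabla_y\psi_1|^2+\int_{\Omega\setminus\cK}|\mathbf a+\mathbf b|^2 .$$
Project the middle integrand onto $\zeta U^{p-1}Z_\ell$ on each fiber. Moving $\nabla_y$ onto these functions shows that the contribution of $\psi_1$ is controlled by $\|\psi_1\|_{L^2(\cK)}$. So we control $\int_K(|\nabla\Psi|^2+\mu^2|\nabla\tau_0|^2)$. This bounds $\int|\mathbf a|^2$ and $\int_\cK W^2|\nabla\tau_0|^2$, since $R\approx1$. The triangle inequality then bounds the rest of $\mathcal N^2$.
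\end{proof}

\section{Solving the linear problem}

We first show that all small eigenvalues of $L$ move in the same direction.

\begin{lemma}\label{mono}
Let $L\phi=E\phi$ and $\pa_\nu\phi=0$, with $\|\phi\|_{L^2}=1$ and $|E|\le\e$. Then, with $\phi$ held fixed,
$$\dot E:=(DQ)(\phi)-E\,D\|\phi\|_{L^2}^2\le-\e .$$
\end{lemma}
\begin{proof}
Decompose $\phi=\phi'+\phi_e$ as in \eqref{dec}, with $\phi'=X_\Psi u+\psi$ and $\phi_e=e\hat Z$. Split $\Psi=\Psi_-+\Psi_+$ according to the eigenvalues of $J$ below and above $\e^{-1/4}$. Then
$$\|\Psi_-\|_{H^2}\lesssim\e^{-1/8}\|\Psi_-\|_{H^1},\qquad\|\Psi_+\|_{L^2}\lesssim\e^{1/8}\|\Psi_+\|_{H^1}.$$

Test the eigenvalue equation with $X_{\mathrm{sgn}(J)\Psi}u+\psi$. By non-degeneracy, $\langle|J|\Psi_-,\Psi_-\rangle\ge c\|\Psi_-\|_{H^1}^2$. We apply \eqref{tr2} and Lemma \ref{blocks}(a) to $\Psi_-$, Lemma \ref{blocks}(c) to $(\Psi_+,\psi)$, and Lemma \ref{blocks}(b) to $\phi_e$. This gives
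$$\mathcal N^2\lesssim\e^{1/4}\mathcal N\,(\mathcal N+\|\phi_e\|_1),\qquad\text{and so}\quad\|\phi'\|_*\lesssim\mathcal N\lesssim\e^{1/4}\|\phi_e\|_1 .$$
Testing with $\phi_e$ now gives $|Q(\phi_e)|\lesssim\e^{1/2}\|\phi_e\|_1^2$. Since $Q(\phi_e)\ge\|\phi_e\|_1^2-C\int_Ke^2$, we conclude that
\begin{equation}\label{esize}
1=\|\phi\|_{L^2}^2\lesssim\|\phi_e\|_1^2\lesssim\int_Ke^2 .
\end{equation}

Because $\phi$ is an eigenfunction, $\dot E$ does not change if $\phi$ is allowed to vary with $\la$. We let it vary by fixing $\Psi$, $\tau$, $\varphi$ and the function $\phi_e$. By \eqref{bdd}, up to an error $\lesssim\e^{1/4}\|\phi_e\|_1^2$, we have $\dot E=(DQ)(\phi_e)$. Up to an error of the same size, \eqref{wF} then gives
$$\dot E=\int\sigma\,p(p-1)U^{p-2}Z_0\,\hat Z^2e^2 .$$
The lowest eigenvalue of $L_0$ is $-\la_0\mu^{-2}$. Differentiating it in $\mu$ shows that
$$\int p(p-1)U^{p-2}Z_0\hat Z^2\,dx=-2\la_0+o(1).$$
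Since $\sigma\approx1$, \eqref{esize} yields $-\dot E\gtrsim1$.
\end{proof}

\begin{proposition}\label{inv}
There is $C_*$, independent of $M$, with the following property. For every $A\ge1$ and all small $\delta$, we have
$$\|L^{-1}\|_{L^\infty\to L^\infty}\le\e^{-A-C_*}$$
for all $d\in[\delta/2,\delta]$ outside a set of measure at most $\e^{A-C_*}$.
\end{proposition}
\begin{proof}
The ordered eigenvalues $E_m$ of $L$ are Lipschitz functions of $\log\la$. At a point of differentiability, $DE_m$ equals $\dot E$ for some normalized eigenfunction, by first order perturbation theory \cite{K}. By Lemma \ref{mono}, the set $\{|E_m|\le\e^A\}$ is an interval of length at most $2\e^{A-1}$ in $\log\la$.

The lower bound for $\mu$ does not depend on $M$. So $pu^{p-1}\le\e^{-C}$ with $C$ independent of $M$. By Weyl's law, at most $\e^{-C'}$ indices $m$ can occur. Outside the corresponding intervals, $\|L^{-1}\|_{L^2\to L^2}\le\e^{-A}$. Elliptic regularity turns this into the stated bound.
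\end{proof}

\section{Proof of the results}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $A$, take $M$ much larger, and let $d$ be as in Proposition \ref{inv}. In this proof $C$ is independent of $M$. We solve
$$\phi=L^{-1}\big[(u+\phi)_+^p-u^p-pu^{p-1}\phi-S(u)-\e^M\big]$$
in the ball $\|\phi\|_\infty\le\e^{M/2}$. We have $\|S(u)+\e^M\|_\infty\le\e^{M-C}$. On this ball the nonlinear term has Lipschitz constant at most $\e^{\frac M2\min(p-1,1)-C}$. So for large $M$ the right-hand side is a contraction of the ball.

The function $u+\phi$ is non-zero, hence positive by the maximum principle. It solves \eqref{Pl} for the metric $g$, which is isometric to the Euclidean one. Elliptic estimates give $\|\phi\|_{C^1}\le\e^{M/2-C}$. The profile, the rates and the convergence of the energy density now follow from \eqref{uest}, \eqref{Wprop} and \eqref{fibint}, with $K_d=K_\Phi$.

This construction works for all dyadic $\delta\le\delta_A$, and it excludes a set of measure at most $\e^{A-C_*}$. Let $A$ tend to infinity slowly enough as $\delta\to0$, and let $\mathcal R$ be the union of the excluded sets.
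\end{proof}

When $N\ge4$, \eqref{uest} gives $u=(1+o(1))U$, with the corresponding bound for the gradient, where $\rho/\mu\le\e^{-1/2}$. Elsewhere the factor $(\rho/\mu)^{1/4}$ absorbs the loss in $\lesssim$. So these solutions satisfy the hypotheses of Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T2}]
We drop the index $j$ and put $\bar\mu=\max\mu$. Let $\psi\not\equiv0$ be a smooth function on $K$, supported where $\bH<0$. Let $\varphi=\psi(y)^2\chi_0(r)$, where $\chi_0$ is a fixed cut-off with small support. Multiply \eqref{Pl} by $\varphi\,(x\cdot\nabla_xu+\frac{N-2}2u)$, integrate by parts, and use \eqref{metric}. The terms that survive in the flat case are $\varphi(\la u^2+|\nabla_yu|^2)$. With Young's inequality we get
\begin{align*}
\frac12\int\varphi\big(\la u^2+|\nabla_yu|^2\big)\le{}&\int\varphi\Big[(\mathbf h\cdot\bar x+x_N\mathrm{tr}H)\Big(\frac{|\nabla_xu|^2}2-\frac{u^{p+1}}{p+1}\Big)-x_NH_{il}u_iu_l\Big]\\
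&+C\int\big(u^2+r^2|\nabla u|^2+r^2u^{p+1}\big)+C\la\int_{\mathrm{supp}\nabla\chi_0}u^2 .
\end{align*}
Here the second integral on the right is over the tube in (b). The last term is bounded by a multiple of it, as one sees by testing the equation with $u$ times a cut-off. By (b), and since $N\ge4$, the second line is $O(\bar\mu^{3/2})$.

By (a), (b), dominated convergence and \eqref{ids}, the first integral on the right is $\fA\int_K\psi^2\mu\,\bH+o(\bar\mu)$. The right-hand side is therefore negative for large $j$. This is a contradiction.
\end{proof}

\section{Appendix: the scale in codimension three}

We prove Lemmas \ref{lead} and \ref{Pell} for $N=3$. Throughout, $\Phi=0$ and $\alpha=\alpha_3$. Recall that every power of $\delta$ is $\approx1$.

We use the following standard facts about the Neumann Green function $G(z,z')$.

\begin{enumerate}
\item[(G1)] For $z'\in\pa\Omega$,
$$2\pi G(z,z')=c_k|z-z'|^{-k-1}+O(|z-z'|^{-k}),$$
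where $c_k|z|^{-k-1}$ is the kernel of $(-\Delta)^{1/2}$ on $\R^k$. On $\pa\Omega\times\pa\Omega$, $G$ is the kernel of the Neumann-to-Dirichlet map. This is a parameter-dependent pseudodifferential operator with principal symbol $(|\zeta|^2+\la)^{-1/2}$; see \cite{Gr}. Hence on $\pa\Omega\times\pa\Omega$ the remainder obeys the corresponding differentiated bounds, with constants polynomial in $\la$.
\item[(G2)] $G$ decreases with $\la$, and $G\le C|z-z'|^{2-n}e^{-c|z-z'|/d}$. After dilation by $1/d$ about a boundary point, it converges to the Green function of a half-space. With Harnack's inequality this gives $G\ge e^{-C/d}$ everywhere, and $G\ge1$ at distances $O(\delta)$.
\end{enumerate}

\subsection{The operator $\Lambda$}
A bar denotes the average over the half-sphere $|x|=r$ in a fiber. On functions satisfying the Neumann condition, this average commutes with $\Delta_x$. For radial $f$,
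$$\overline{\cB f}=-\tfrac12(\mathrm{tr}_{TK}H)f'+\tfrac14(\mathrm{tr}_{NK}H)(rf''+f'),\qquad\text{so}\quad\overline{\cB(1/r)}=\frac{\bH}{4r^2}.$$

For smooth $m$ on $K$, let $v_m=2\pi\int_KG(\cdot,y')m(y')\,dy'$. Suppose that $m=\cO(\omega)$ for a weight $\omega$ as in Lemma \ref{green}, for instance $\omega=1$. Then $v_m-\chi m/r$ is the image under $G$ of a function $\cO(r^{-2}\omega)$ supported in $r\le2\delta$. By Lemma \ref{green} with $\mu\equiv0$, it is $\cO(r^{-1/2}\omega)$. Hence, for $0<r<\delta$,
$$-\Delta_x(\bar v_m-m/r)=\tfrac14\bH m\,r^{-2}+\cO(r^{-3/2}\omega).$$
Integrating this ordinary differential equation defines $\Lambda m$ through
\begin{equation}\label{Lam}
\bar v_m=\frac mr-\frac{\bH}4\,m\log r-\Lambda m+\cO(r^{1/2}\omega),\qquad\Lambda m=\cO(\omega).
\end{equation}

Apply \eqref{Lam} at $y$ to the function $m-m(y)$. By (G1), the linear part of this function cancels against the even leading part of the kernel. Dominated convergence gives
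\begin{equation}\label{pv}
\Lambda m(y)=m(y)\,\Lambda1(y)+2\pi\,\mathrm{p.v.}\!\int_KG(y,y')\,(m(y)-m(y'))\,dy' .
\end{equation}
Thus $\Lambda$ is symmetric. By (G1), $\Lambda-(-\Delta_K)^{1/2}$ is a pseudodifferential operator of order $1/4$ whose seminorms are $\lesssim1$.

Since $\pa_\la v_m=-Gv_m$, we have $\pa_\la\Lambda m=(Gv_m)|_K$. In a half-space $v_1=e^{-\sqrt\la r}/r$. So (G2) gives $\pa_\la\Lambda1=(1+o(1))/(2\sqrt\la)$, and therefore
\begin{equation}\label{L1}
\Lambda1=(1+o(1))\sqrt\la .
\end{equation}
Finally, \eqref{pv} shows that for every concave function $\beta$,
\begin{equation}\label{conc}
\Lambda\beta(m)\ge\beta'(m)\Lambda m+(\beta(m)-m\beta'(m))\Lambda1 .
\end{equation}

\subsection{The equation for the scale}
Let $\Theta(y,|\xi|)$ solve $-\Delta_\xi\Theta=\overline{\cB\langle\xi\rangle^{-1}}$ with $\Theta(y,0)=0$. At infinity,
$$\Theta=-\tfrac14\bH\log|\xi|+b_1(y)+O(1/|\xi|).$$
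With $\mu=1$, put $b=\int U^4Z_0\Theta\big/\int U^4Z_0-b_1$. This is a smooth function on $K$, independent of $\la$. We study the equation
\begin{equation}\label{red}
\Lambda m=q(m)\,m,\qquad q(m)=\tfrac12\bH\log(1/m)+b,\qquad0<m<1 .
\end{equation}
By \eqref{L1}, we may assume that $\Lambda1\ge b+1$ and $\Lambda1\ge1$.

\medskip\noindent\textbf{Step 1: existence and size.}
Extend $q(m)m$ by $0$ for $m\le0$ and by $b$ for $m\ge1$. Let $\mathcal F$ be its primitive vanishing at $0$. Minimize $\frac12\langle\Lambda m,m\rangle-\int\mathcal F(m)$ over $H^{1/2}(K)$. A minimizer exists, and it is of class $C^{1,1/2}$ by elliptic regularity. Evaluating \eqref{pv} at its extrema shows that $0\le m<1$.

Let $H_*=\max\bH$. Fix a bump function $\varphi$ supported where $\bH>(1-\theta)H_*$, and let $s=\exp(-(2+6\theta)\sqrt\la/H_*)$. By \eqref{L1} and (G2),
$$\langle\Lambda\varphi,\varphi\rangle\le(1+o(1))\sqrt\la\int\varphi^2 .$$
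So the energy of $s\varphi$ is at most $-s^2$. Since $|\mathcal F(m)|\le C_\theta m^{2-\theta}$, the minimizer satisfies $\int m^{2-\theta}\ge cs^2$. On the other hand, at a maximum point \eqref{pv} gives $q(m)\ge\Lambda1$. These two facts imply
$$d\log\max m\to-2/H_* .$$
At a minimum point, \eqref{pv} and (G2) give
$$e^{-C/d}\int m\le Cm\,(\sqrt\la+|\log m|).$$
Hence $\min m\ge e^{-C'/d}$. In particular $m$ is smooth and solves \eqref{red}.

\medskip\noindent\textbf{Step 2: uniqueness and non-degeneracy.}
For $0\le s<1$, \eqref{conc} gives
$$\Lambda m^s\ge\big(sq(m)+(1-s)\Lambda1\big)m^s>q(m^s)\,m^s .$$
Thus $m^s$ is a strict supersolution. As $s$ increases from $0$ to $1$, it cannot touch another solution from above, by \eqref{pv}. This proves uniqueness.

The linearized operator is $\cL=\Lambda-q(m)+\frac12\bH$. Taking $\beta(m)=m\log(1/m)$ in \eqref{conc}, we find
\begin{equation}\label{super}
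\cL\big(m\log(1/m)\big)\ge(\Lambda1-b)\,m\ge m .
\end{equation}
No sign of $\bH$ is needed here. So $\cL$ satisfies the maximum principle and is invertible, and $|\cL h|\le m$ implies $|h|\lesssim m$. By the implicit function theorem, $m$ is smooth in $\la$. We call this solution $m_0$ and set $\mu_0=m_0^2$.

\medskip\noindent\textbf{Step 3: estimates relative to $m_0$.}
These estimates must be local, since $m_0$ may vary along $K$ by exponentially large factors. For a function $h$ on $K$ let
$$\cI_h(z)=\int_K\min(G(z,y'),1)\,|h(y')|\,dy' .$$
By (G2) and Harnack's inequality, $\cI_h$ changes by a bounded factor over distances $\delta$. We claim that
\begin{equation}\label{loc}
\|h\|_{C^{j+1,1/2}(B_\delta(y))}\lesssim\|\Lambda h\|_{C^{j,1/2}(B_{4\delta}(y))}+\|h\|_{C^{j,1/2}(B_{4\delta}(y))}+\cI_h(y).
\end{equation}
Take cut-offs $\varphi$ and $\varphi'$ which pass from $1$ to $0$ at distances $[\delta,2\delta]$ and $[3\delta,4\delta]$ from $y$. Then
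$$\Lambda(\varphi h)=\varphi\Lambda h+[\Lambda,\varphi](\varphi'h)+\varphi\,v_{(1-\varphi')h}|_K .$$
The commutator has order $0$. Near the support of $\varphi$, the function $v_{(1-\varphi')h}$ solves the homogeneous Neumann problem and is $\lesssim\cI_h(y)$. So its derivatives obey the same bound. The Schauder estimate for $\Lambda$ now gives \eqref{loc}.

Put $\|h\|_{(j)}=\sup_y\cI_{m_0}(y)^{-1}\|h\|_{C^{j,1/2}(B_\delta(y))}$. The quantity $\cI_h(y)$ controls $\|h\|_{L^1(B_\delta(y))}$. So \eqref{loc} and interpolation show that
\begin{equation}\label{boot}
\cI_h\lesssim\cI_{m_0}\quad\text{and}\quad\|\Lambda h\|_{(j)}\lesssim1+\|h\|_{(j)}\qquad\Longrightarrow\qquad\|h\|_{(j+1)}\lesssim1 .
\end{equation}
Since $|\log m_0|\lesssim1$, this applies to $h=m_0$ with $j=0$. It gives $m_0\lesssim\cI_{m_0}$.

For the converse, let $0\le\varphi\le1$ be a bump function on $B_\delta(y)$ with $\varphi(y)=1$. Let $s\le m_0(y)$ be the largest number such that $s\varphi\le m_0$, and let $y_1$ be a contact point. By \eqref{pv} and \eqref{red},
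$$\cI_{m_0}(y_1)-Cs\le-\Lambda(m_0-s\varphi)(y_1)\lesssim s .$$
Thus $m_0\approx\cI_{m_0}$. Iterating \eqref{boot} now gives $|\nabla^jm_0|\lesssim m_0$ for all $j$.

Next we estimate $\omega=G(\la\chi m_0/\delta+\e^M)$ at a point $z$ with $r\le4\delta$. The part of the integral over points $z'$ within distance $10\delta$ of $z$ is $\approx m_0$. The rest is $\lesssim\cI_{m_0}(z)$, by Harnack's inequality in $z'$. So $\omega\approx m_0$ for large $M$. Therefore \eqref{Lam} holds with this weight. In particular, $\Lambda$ and its derivatives in $\la$ preserve functions all of whose $y$-derivatives are $\lesssim m_0$.

By \eqref{super} and \eqref{boot}, the same is true of $\cL^{-1}$. Differentiating \eqref{red} and $\cL h=f$ in the parameters, we find by induction that $m_0=\cO(m_0)$ and that $\cL^{-1}$ preserves $\cO(m_0)$. Finally,
$$\cL(-Dm_0)=\la\,(Gv_{m_0})|_K\gtrsim m_0,\qquad\cL m_0=\tfrac12\bH m_0\le Cm_0 .$$
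The maximum principle gives $-Dm_0\gtrsim m_0$. This proves Lemma \ref{lead}.

\subsection{Projection onto $Z_0$}
Let $t$ be admissible, and put $m=\mu^{1/2}=m_0e^{t/2}$, so that $U=\alpha m/\rho$. Let $Y(r)=\bar v-U$. By \eqref{vest}, $-\Delta_xY=\overline{\cB U}+\cO(m/\rho)$ for $r<\delta$. Hence
\begin{equation}\label{inner}
Y(r)=Y(0)+\alpha m\,\Theta(r/\mu)+\cO(m\rho).
\end{equation}

To find $Y(0)$ we compare $v$ with $v_m$. We have
$$(v-\chi U)-\alpha(v_m-\chi m/r)=G\Big[\e^M+\big(\chi(\cB+\cC-\la)+[\Delta_g,\chi]\big)(U-\alpha m/r)\Big].$$
Since $U-\alpha m/r=\cO(m\mu^{1/2}r^{-3/2})$, the source is $\cO(\e^{1/2}\hr^{-5/2}\omega)$ in the class with $\mu\equiv0$. By Lemma \ref{green}, the left side is $\cO(\e^{1/2}r^{-1/2}m)$ for $r<\delta$. Evaluate this estimate, \eqref{Lam} and \eqref{inner} at $r=\e^{1/2}$. The terms in $\log r$ cancel, and
$$Y(0)=\alpha\Big(-\Lambda m+\frac{\bH}4\,m\log\frac1\mu-b_1m\Big)+\cO(\e^{1/4}m).$$
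Now $\int_{\R^3_+}5U^4Z_0=\mu\pa_\mu(2\pi\alpha m)=\pi\alpha m$. Inserting \eqref{inner} in the definition of $P_0$, and recalling the definition of $b$, we obtain
$$\frac{P_0}\mu=\frac{\pi\alpha^2}m\big(q(m)\,m-\Lambda m\big)+\cO(\e^{1/4})=-\frac{\pi\alpha^2}{2m_0}\,\cL(m_0t)+\cO(\kappa^2).$$
By Step 3, the operator $\mathcal Mt=\frac12\pi\alpha^2m_0^{-1}\cL(m_0t)$ and its inverse preserve $\cO(1)$. This completes the proof of Lemma \ref{Pell}. \qed

\end{document}
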